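\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[The endpoint Marcinkiewicz theorem]{A short proof of the endpoint Marcinkiewicz multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp $(H^1,L^{1,q})$ and local
$(L\log^r L,L^{1,q})$ estimates of Tao and Wright for Marcinkiewicz and $R_2$
multipliers. The Orlicz space is handled by following one convex functional
along the heat flow, and the rough frequency cutoffs by commuting them with
multiplication by $x$.
\end{abstract}

\maketitle

\section{Introduction}

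A bounded symbol $m$ on $\R$ defines an operator $T_m$ on $L^2$ by
$\widehat{T_mf}=m\hat f$. This paper concerns what survives of the
Marcinkiewicz multiplier theorem at $p=1$, where the input is measured in the
real Hardy space $H^1$ or in an Orlicz space $L\log^rL$, $r\ge0$, and the
output in a Lorentz space $L^{1,q}$, $1\le q\le\infty$. As in \cite{tw}, $T_m$
\emph{locally maps} $L\log^rL$ to $L^{1,q}$ if for each compact $K$ one has
$\|T_mf\|_{L^{1,q}(K)}\le C_K\|f\|_{L\log^rL(K)}$ for $f$ supported in $K$.

The letter $D$ will always denote one of the intervals $\pm[2^j,2^{j+1}]$,
$j\in\Z$. If the variation of $m$ on $D$ is bounded uniformly in $D$, then
$T_m$ is a \emph{Marcinkiewicz multiplier}. The endpoint theory of this class
was settled by Tao and Wright.

\begin{theorem}[\cite{tw}]\label{marcin}
Every Marcinkiewicz multiplier maps $H^1$ to $L^{1,\infty}$, and locally maps
$L\log^rL$ to $L^{1,q}$ if $r\ge\frac12+\frac1q$. For a suitable
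Marcinkiewicz multiplier, the $(H^1,L^{1,q})$ bound fails for every
$q<\infty$, and the local $(L\log^rL,L^{1,q})$ bound fails for every
$r<\frac12+\frac1q$.
\end{theorem}

They also treated the following class of Coifman, Rubio de Francia and Semmes.

\begin{definition}[\cite{crs}]\label{r2}
An \emph{atom} on $D$ is a function $\sum_Ic_I\chi_I$, where the $I$ are
disjoint subintervals of $D$ and $\sum_I|c_I|^2\le1$. We call $T_m$ an
\emph{$R_2$ multiplier} if on each $D$ we have $m=\sum_n\alpha_na_n$ almost
everywhere, with atoms $a_n$ and with $\sum_n|\alpha_n|$ bounded uniformly
in $D$.
\end{definition}

In \cite{tw} the condition is imposed after a smooth cutoff; restricting the
atoms to $D$ gives the condition above. Marcinkiewicz multipliers are $R_2$
multipliers \cite{crs}. Indeed, by the Jordan decomposition it is enough to
consider a monotone $m:D\to[0,1)$. Its $k$th binary digit is the indicator of
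at most $2^k$ intervals, hence is $2^{k/2}$ times an atom, and
$\sum_k2^{-k}2^{k/2}<\infty$.

\begin{theorem}[\cite{tw,bcpv}]\label{rough}
Theorem \ref{marcin} remains true with $R_2$ multipliers in place of
Marcinkiewicz multipliers. Moreover, every $R_2$ multiplier obeys the global
estimate
\begin{equation}\label{modular}
|\{|T_mf|>\lambda\}|\lesssim\int_\R\frac{|f|}{\lambda}
\log^{1/2}\Big(e+\frac{|f|}{\lambda}\Big),\qquad\lambda>0.
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof of both theorems, including their
sharpness.

The original proof has two difficult parts. One is a substitute square function
for $L\log^{1/2}L$ \cite[Proposition 4.1]{tw}, built by an induction in the
Haar model and then averaged over translations. The other is a weak type
estimate for arbitrary families of frequency intervals
\cite[Proposition 5.1]{tw}, proved by a vector-valued Calder\'on--Zygmund
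decomposition whose bad part is cut into four pieces. Bakas, Ciccone, Parissis
and Vitturi \cite{bcpv} recognized the dyadic form of the first part as the
dual of the Chang--Wilson--Wolff inequality \cite{cww}, and obtained
\eqref{modular} together with its analogues of higher order. The shortest
deduction of \eqref{modular} known to us is that of Bakas and Parissis
\cite[\S3.2]{bp}, which takes both parts as input. Another approach, through
Zygmund's inequality, Gabor expansions and sparse domination, is developed in
\cite{bcdfpv}. The $H^1$ bound in Theorem \ref{marcin} was found independently
by Kislyakov; see the history in \cite{bp}.

We keep the two-part plan of \cite{tw}, but work on the dual side, where each
part has a direct proof. The first becomes a calculation with the heat flow and
the solution of $\Phi\Phi''=1$. This function grows like $s\log^{1/2}s$, which
explains the exponent. The second rests on the fact that the commutator of $x$
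with the projection to a frequency interval has rank two. This treats long and
short intervals alike, so that there are no cases to distinguish. No martingale
model, maximal inequality, or inequality of Zygmund or Chang--Wilson--Wolff
type is needed. Apart from elementary real analysis, the only outside input is
the classical bound \eqref{g-h1} for the $g$-function, which is used for
$H^1$ alone.

Several of the devices have older sources. Dominating one square function of
$T_mh$ pointwise by another square function of $h$ is Stein's method for
multipliers \cite[Chapter IV]{stein:small}, and our $G$ is a heat version of
his $g_\lambda^*$, of the kind used by Meyer \cite{meyer}.
Proposition \ref{pairing} is a relative of the dual Chang--Wilson--Wolff
inequality of \cite{tw,bcpv}. Its proof is in the spirit of the semigroup
argument of Bakry and Ledoux \cite{bl} for Gaussian isoperimetry, where the
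equation $\Phi\Phi''=-1$ appears. Lemma \ref{const} is akin to the sharp
function estimate of Rubio de Francia \cite{rdf}, and its use of two
exponentials is a dual, two-frequency instance of the idea behind the
decomposition of Nazarov, Oberlin and Thiele \cite{not}. The counterexample is
a scalar, deterministic variant of those in \cite[\S3]{tw}.

Section \ref{negative} contains the counterexample, and Section \ref{spaces}
the heat flow argument. In Section \ref{positive} we state two square function
estimates and deduce the positive results; the estimates are proved in Sections
\ref{point-sec} and \ref{weight-sec}. Some remarks are collected in Section
\ref{remarks}.

\section{Notation}

We write $A\lesssim B$ or $A=O(B)$ when $|A|\le CB$, where $C$ may depend on
the multiplier, the exponents, and the bump function $\varphi$ of Section
\ref{negative}. We use $\hat f(\xi)=\int f(x)e^{-ix\xi}\,dx$ and
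$\langle f,v\rangle=\int f\bar v$. Estimates for $T_m$ are proved for
$f\in L^2$, and extend to the spaces in question by density.

For a bounded interval $I=[a,b]$, let $P_I=T_{\chi_I}$. If $h\in L^2$, then
$P_Ih$ is the continuous function
\begin{equation}\label{kernel}
P_Ih(x)=\frac1{2\pi}\int_I\hat h(\xi)e^{ix\xi}\,d\xi
=\int\frac{e^{ib(x-y)}-e^{ia(x-y)}}{2\pi i(x-y)}\,h(y)\,dy .
\end{equation}
The interval $2J$ has the same centre as $J$ and twice its length. The heat
kernel $p_t$ is defined by $\hat p_t(\xi)=e^{-t\xi^2}$, and
$p_t'=\partial_xp_t$.

With $f^*$ the decreasing rearrangement, $\|f\|_{L^{1,q}}$ is the norm of
$tf^*(t)$ in $L^q(dt/t)$. On $[0,1]$ we use the standard equivalent form
\cite{br}
\begin{equation}\label{orlicz}
\|f\|_{L\log^rL}=\int_0^1f^*(s)\log^r(e/s)\,ds
\end{equation}
of the Orlicz norm associated with $s\log^r(e+s)$.

\section{Negative results}\label{negative}

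One symbol serves for all the negative assertions. Let $m$ be the indicator of
$\bigcup_{l\ge0}[4^l,2\cdot4^l]$; clearly $T_m$ is a Marcinkiewicz multiplier.
Take $\varphi\in C_c^\infty(0,1)$ and an integer $N\ge0$, and put
$f_N(y)=2^N\varphi(2^Ny)$. For $x\ge2^{1-N}$ and $\delta=2^{-N}/x$, formula
\eqref{kernel} gives
$$-2\pi ix\,T_mf_N(x)=\sum_{j\ge0}(-1)^je^{i2^jx}
\int e^{-i2^{j-N}y}\frac{\varphi(y)}{1-\delta y}\,dy.$$
The function $\varphi(y)/(1-\delta y)-\varphi(y)$ has $C^1$ norm $O(\delta)$,
so its Fourier transform is $O(\delta\min(1,|\xi|^{-1}))$. Therefore
\begin{equation}\label{asym}
-2\pi ix\,T_mf_N(x)=\sum_{j\ge0}(-1)^j\hat\varphi(2^{j-N})e^{i2^jx}
+O\Big(\frac{N+1}{2^Nx}\Big).
\end{equation}

\subsection{The $(H^1,L^{1,q})$ bound fails when $q<\infty$}

Take $N=0$, $\hat\varphi(0)=0$ and $\hat\varphi(1)\ne0$. Then
$\varphi\in H^1$, and the series in \eqref{asym} is a continuous periodic
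function which is not identically zero. Thus $|T_m\varphi(x)|\gtrsim1/x$ for
all large $x$ in a non-empty periodic open set. It follows that
$t(T_m\varphi)^*(t)\gtrsim1$ for large $t$, so $T_m\varphi\notin L^{1,q}$.

\subsection{The local $(L\log^rL,L^{1,q})$ bound fails when
$r<\frac12+\frac1q$}

Take $\hat\varphi(0)=1$ and $N$ large. Let $4\le k\le N/2$ and
$x\in J_k=[2\pi2^{-k},4\pi2^{-k}]\subset[0,1]$. We have
$\hat\varphi(2^{j-N})=\chi_{j<N}+O(2^{-|j-N|})$. For $j<k$ we also have
$e^{i2^jx}=1+O(2^{j-k})$, so these terms alternate and contribute $O(1)$ to
\eqref{asym}. Hence
$$2\pi x\,|T_mf_N(x)|=|Z(x)|+O(1),\qquad
Z(x)=\sum_{k\le j<N}(-1)^je^{i2^jx}.$$
The interval $J_k$ is a full period of $Z$. With $n=N-k$, the mean of $|Z|^2$
on $J_k$ is $n$. The mean of $|Z|^4$ is at most $2n^2$, because $2^j+2^{j'}$
determines $\{j,j'\}$. By Cauchy--Schwarz, $|Z|^2\ge n/2$ on at least an eighth
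of $J_k$. Consequently $t(T_mf_N\cdot\chi_{[0,1]})^*(t)\gtrsim N^{1/2}$ for
$2^{-k-2}\le t\le2^{-k-1}$. Using all the values of $k$ we obtain
$$\|T_mf_N\|_{L^{1,q}[0,1]}\gtrsim N^{\frac12+\frac1q},$$
whereas $\|f_N\|_{L\log^rL}\lesssim N^r$ by \eqref{orlicz}.

\section{The spaces $H^1$ and $L\log^{1/2}L$}\label{spaces}

Both spaces enter the argument only through a weighted bound for
$\langle f,v\rangle$ in terms of the square function
$$Gv(x)=\Big(\int_0^\infty\big(p_t*|p_t'*v|^2\big)(x)\,dt\Big)^{1/2}.$$

\begin{proposition}\label{pairing}
Let $f\in L^2$, and let $A<\infty$ be either $\|f\|_{H^1}$ or
$\int|f|\log^{1/2}(e+|f|)$. Then there is a function $W\ge0$ with
$\|W\|_1\lesssim A$ such that
\begin{equation}\label{pair}
|\langle f,v\rangle|^2\lesssim A\int(Gv)^2(1+W)\qquad\text{for all }v\in L^2.
\end{equation}
\end{proposition}

\begin{proof}
In both cases we start from Plancherel's theorem in the form
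\begin{equation}\label{polar}
\langle f,v\rangle=2\int_0^\infty\langle p_t'*f,\,p_t'*v\rangle\,dt.
\end{equation}

Suppose first that $A=\|f\|_{H^1}$. The function
$g(f)=(\int_0^\infty|p_t'*f|^2\,dt)^{1/2}$ satisfies
\begin{equation}\label{g-h1}
\|g(f)\|_1\lesssim\|f\|_{H^1}.
\end{equation}
This is the classical $(H^1,L^1)$ bound for a Hilbert space valued singular
integral \cite{fs,stein:large}: the operator is bounded on $L^2$, and
$\|p_t''(x)\|_{L^2(dt)}=C|x|^{-2}$ by scaling. Take $W=g(f)$. Since
$|p_{2t}'*v|^2=|p_t*p_t'*v|^2\le p_t*|p_t'*v|^2$, we have
$g(v)^2\le2(Gv)^2$. Then \eqref{polar} and Cauchy--Schwarz give
$$|\langle f,v\rangle|^2\le4\Big(\int Wg(v)\Big)^2\le8\|W\|_1\int(Gv)^2W.$$

Now suppose that $A=\int|f|\log^{1/2}(e+|f|)$. We may take $f$ real, since the
weights for the real and imaginary parts can be added. Let $\Phi$ solve
$$\Phi\Phi''=1,\qquad\Phi(0)=1,\qquad\Phi'(0)=0.$$
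Then $\Phi$ is even and convex, with $\Phi\ge1$ and $\Phi''\le1$. In particular
it is defined on all of $\R$, and $\Phi(s)\le1+s^2/2$. Integrating the equation
once gives $(\Phi')^2=2\log\Phi$, whence
$$0\le\Phi(s)-1\le|s\Phi'(s)|\le2|s|\log^{1/2}(e+|s|).$$
Take $W=\Phi(f)-1$, so that $\|W\|_1\le2A$.

Put $u=p_t*f$. For $t>0$ we have
$$-\frac d{dt}\int(\Phi(u)-1)\,dx=-\int\Phi'(u)u_{xx}\,dx
=\int\Phi''(u)u_x^2\,dx=\int\frac{u_x^2}{\Phi(u)}\,dx.$$
These steps are legitimate because $\Phi'$ is Lipschitz with $\Phi'(0)=0$, and
$u,u_x,u_{xx}$ are continuous $L^2$-valued functions of $t>0$. By Jensen's
inequality $\Phi(u)\le p_t*(1+W)$, so
$0\le\int(\Phi(u)-1)\,dx\le\|W\|_1$ for all $t$. Integrating in $t$, and using
the same Jensen inequality in the denominator, we get
$$\int_0^\infty\!\!\int\frac{|p_t'*f|^2}{p_t*(1+W)}\,dx\,dt\le\|W\|_1.$$
Thus \eqref{polar} and Cauchy--Schwarz give
$$|\langle f,v\rangle|^2\le4\|W\|_1\int_0^\infty\!\!\int
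|p_t'*v|^2\;p_t*(1+W)\,dx\,dt=4\|W\|_1\int(Gv)^2(1+W).\qedhere$$
\end{proof}

\section{Positive results: reduction to two estimates}\label{positive}

Identify bounded intervals $[a,b]$, $a<b$, with pairs $(a,b)$. A positive
Borel measure $\mu$ on the set of such intervals is \emph{admissible} if
$$\int\chi_I(\xi)\,d\mu(I)\le1\qquad\text{for almost every }\xi.$$
This takes the place of the bounded overlap condition in \cite{tw}. The
associated square function
$$Sh(x)=\Big(\int|P_Ih(x)|^2\,d\mu(I)\Big)^{1/2}$$
satisfies $\|Sh\|_2\le\|h\|_2$ by Plancherel's theorem.

\begin{proposition}\label{main}
\textup{(a)} For every $R_2$ multiplier $T_m$ there is an admissible $\mu$ such
that, for all $h\in L^2$ and $x\in\R$,
\begin{equation}\label{point}
G(T_mh)(x)\lesssim Sh(x).
\end{equation}

\textup{(b)} Let $\mu$ be admissible and $0\le W\in L^1$. There is a set
$\Omega$ with $|\Omega|\le2\|W\|_1$ such that
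\begin{equation}\label{weight}
\int(Sh)^2(1+W)\lesssim\|h\|_2^2+\|W\|_1
\end{equation}
whenever $h\in L^2$, $|h|\le1$, and $h$ vanishes on $\Omega$.
\end{proposition}

Granting this for the moment, we prove the positive assertions of Theorem
\ref{rough}, and with them those of Theorem \ref{marcin}.

Let $T_m$ be an $R_2$ multiplier, and let $f,A,W$ be as in Proposition
\ref{pairing}. Choose $\mu$ by applying (a) to $\bar m$, and then choose
$\Omega$ by (b). The set $E=\{|T_mf|>1\}\setminus\Omega$ has finite measure,
as $T_mf\in L^2$. Put $h=\chi_E\,T_mf/|T_mf|$. By \eqref{pair}, \eqref{point}
and \eqref{weight},
$$|E|^2\le|\langle T_mf,h\rangle|^2=|\langle f,T_{\bar m}h\rangle|^2
\lesssim A\int(Sh)^2(1+W)\lesssim A(|E|+A).$$
Hence $|E|\lesssim A$, and so $|\{|T_mf|>1\}|\lesssim A$. Replacing $f$ by
$f/\lambda$, we obtain both the $(H^1,L^{1,\infty})$ bound and \eqref{modular}.

For the local bounds we may take $K=[0,1]$, after a translation and a dilation
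by a power of $2$. We restrict all functions to this interval. If
$\int|f|\log^{1/2}(e+|f|)\le1$, then $\lambda|\{|T_mf|>\lambda\}|\lesssim1$, by
\eqref{modular} for $\lambda\ge1$ and trivially for $\lambda<1$. This is the
local $(L\log^{1/2}L,L^{1,\infty})$ bound.

To reach general $q$, fix $0<t<1$ and write $f=f^\sharp+f^\flat$, where
$f^\sharp$ is the restriction of $f$ to a set of measure $t^{1/4}$ on which
$|f|$ is largest. Then $|f^\flat|\le t^{-1/4}\|f\|_1$. We use the bound just
proved for $f^\sharp$, and the $L^2$ bound for $f^\flat$, to get
\begin{align*}
t(T_mf)^*(t)&\le t(T_mf^\sharp)^*(t/2)+t(T_mf^\flat)^*(t/2)\\
&\lesssim\int_0^{t^{1/4}}f^*(s)\log^{1/2}(e/s)\,ds+t^{1/4}\|f\|_1.
\end{align*}
Now take the norm in $L^q((0,1),dt/t)$. Since
$\int_{s^4}^1dt/t=4\log(1/s)$, Minkowski's inequality yields
$$\|T_mf\|_{L^{1,q}[0,1]}\lesssim\int_0^1f^*(s)\log^{\frac12+\frac1q}(e/s)\,ds.$$
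By \eqref{orlicz}, this is the required estimate for every
$r\ge\frac12+\frac1q$.

\section{Proof of \eqref{point}}\label{point-sec}

Normalize $m$ so that $\sum_n|\alpha_n|\le1$ in Definition \ref{r2}. List the
intervals of all the atoms, with repetition. Give each one the weight
$w_I=|\alpha_n|$ of its atom, and absorb the phase of $\alpha_n$ into $c_I$.
Then, almost everywhere and for each $D$,
$$m=\sum_Iw_Ic_I\chi_I,\qquad\sum_Iw_I\chi_I\le1,\qquad
\sum_{I\subset D}w_I|c_I|^2\le1.$$
For each $I=[a,b]$ in the list, let $\mu$ place mass $w_I/2$ on $I$ itself, and
spread a further mass $w_I/2$ uniformly over the intervals $[s,b]$, $a<s<b$.
This measure is admissible. Let $S_D$ be the square function of the restriction
of $\mu$ to subintervals of $D$, so that $(Sh)^2=\sum_D(S_Dh)^2$.

For a $C^1$ function $\psi$, put $\|\psi\|_D=\sup_D(|\psi|+|D||\psi'|)$. If
$I=[a,b]\subset D$, then
$\psi\chi_I=\psi(a)\chi_I+\int_I\psi'(s)\chi_{[s,b]}\,ds$, and therefore
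$$|T_{\psi\chi_I}h(x)|\le\|\psi\|_D\Big(|P_Ih(x)|
+\frac1{|I|}\int_I|P_{[s,b]}h(x)|\,ds\Big).$$
Multiplying by $w_I|c_I|$, summing, and using Cauchy--Schwarz, we find
\begin{equation}\label{block}
|T_{\psi m\chi_D}h(x)|\lesssim\|\psi\|_D\,S_Dh(x).
\end{equation}

We apply this to $\psi(\xi)=i\xi e^{-t\xi^2+iz\xi}$, for which
$T_{\psi m}h(x)=(p_t'*T_mh)(x+z)$ and
$$\|\psi\|_D\lesssim|D|\,(1+t|D|^2+|z||D|)\,e^{-t|D|^2}.$$
Since $\int z^2p_t(z)\,dz=2t$, the right side has norm
$O(|D|e^{-t|D|^2/2})$ in $L^2(p_t(z)\,dz)$. Summing \eqref{block} over $D$ and
using the triangle inequality in that space, we obtain
\begin{align*}
G(T_mh)(x)^2&\lesssim\int_0^\infty
\Big(\sum_D|D|e^{-t|D|^2/2}S_Dh(x)\Big)^2dt\\
&=\sum_{D,D'}\frac{2|D||D'|}{|D|^2+|D'|^2}\,S_Dh(x)\,S_{D'}h(x).
\end{align*}
The symmetric matrix here decays geometrically away from $|D|=|D'|$, so the sum
is $O(Sh(x)^2)$ by Schur's test. \qed

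\section{Proof of \eqref{weight}}\label{weight-sec}

Fix an admissible $\mu$. We write $\rho(y)=\sin y/y$, and recall that
$1+\rho(y)\gtrsim1$ and $1-\rho(y)\gtrsim\min(1,y^2)$. We begin with an
estimate for $Sk$ away from the support of $k$.

\begin{lemma}\label{tail}
If $k\in L^2$ vanishes on $(x-R,x+R)$, then $Sk(x)^2\lesssim R^{-1}\|k\|_2^2$.
\end{lemma}

\begin{proof}
Translate so that $x=0$. We can write $k(y)=(1-\rho(y/R))\kappa(y)$ with
$|\kappa|\lesssim|k|$. Then $\hat k=\hat\kappa-\sigma*\hat\kappa$, where
$\sigma$ is the uniform probability density on $[-1/R,1/R]$. Thus
$$2\pi P_Ik(0)=\int_I\hat k=\int(\chi_I-\sigma*\chi_I)\,\hat\kappa.$$
Whatever the length of $I$, we have
$\|\chi_I-\sigma*\chi_I\|_1\le\int2|s|\sigma(s)\,ds=1/R$. By Cauchy--Schwarz,
$$|P_Ik(0)|^2\le\frac1R\int(\chi_I+\sigma*\chi_I)\,|\hat\kappa|^2.$$
Integrate against $d\mu(I)$, and use admissibility and Plancherel's theorem.
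\end{proof}

The next lemma says that $Sh$ cannot concentrate in a gap of the support of a
bounded function $h$.

\begin{lemma}\label{const}
If $h\in L^2$, $|h|\le1$, and $h$ vanishes on $2J$ for some interval $J$, then
$$\sup_J\,(Sh)^2\lesssim1+\frac1{|J|}\int_J(Sh)^2.$$
\end{lemma}

\begin{proof}
Translate so that $J=[-R,R]$, and put $k(y)=h(y)/y$. Then $k\in L^1$ and
$\|k\|_2^2\le1/R$. For $I=[a,b]$, insert $h(y)=xk(y)-(x-y)k(y)$ in
\eqref{kernel}. The factor $x-y$ cancels the denominator, and we are left with
$$P_Ih(x)=x\,P_Ik(x)+q_I(x),\qquad
q_I(x)=\frac{\hat k(a)e^{iax}-\hat k(b)e^{ibx}}{2\pi i}.$$
Let $Q(x)^2=\int|q_I(x)|^2\,d\mu(I)$. For $x\in J$, Lemma \ref{tail} gives
$|x|\,Sk(x)\lesssim1$. By the triangle inequality in $L^2(\mu)$, it follows that
$Sh\le Q+O(1)$ and $Q\le Sh+O(1)$ on $J$. It therefore suffices to show
\begin{equation}\label{two}
\sup_J|q_I|^2\lesssim\frac1{|J|}\int_J|q_I|^2
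\end{equation}
uniformly in $I$, and then to integrate against $d\mu(I)$.

With $\theta=(b-a)/2$, we have $|q_I(x)|=|\alpha\cos\theta x+\beta\sin\theta x|$
for some complex $\alpha,\beta$. The left side of \eqref{two} is
$O(|\alpha|^2+|\beta|^2\min(1,\theta^2R^2))$. The cosine and the sine are
orthogonal on $J$ by parity, so the right side equals
$$\tfrac12|\alpha|^2\big(1+\rho(2\theta R)\big)
+\tfrac12|\beta|^2\big(1-\rho(2\theta R)\big).$$
This proves \eqref{two}.
\end{proof}

To finish, let $J$ range over the maximal dyadic intervals with
$\int_JW>|J|$. They are disjoint, $\int_JW\le2|J|$, $\sum_J|J|\le\|W\|_1$, and
$W\le1$ almost everywhere outside their union. Set $\Omega=\bigcup_J2J$. For
$h$ as in Proposition \ref{main}(b), Lemma \ref{const} gives
$$\int(Sh)^2(1+W)\le2\|Sh\|_2^2+2\sum_J|J|\sup_J\,(Sh)^2
\lesssim\|Sh\|_2^2+\sum_J|J|.$$
As $\|Sh\|_2\le\|h\|_2$, this proves \eqref{weight}, and the proofs of Theorems
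\ref{marcin} and \ref{rough} are complete. \qed

\section{Remarks on related estimates}\label{remarks}

Symbols whose $s$-variation on $D$ is bounded uniformly in $D$, for some
$1\le s<2$, give $R_2$ multipliers \cite{crs}. The corollary for this class in
\cite{tw} is therefore also covered. The separate results of \cite{tw} on the
smoother classes $R^2_{1/2,q}$, in particular the $L^{1,2}$ bounds, are not
treated here.

Section \ref{weight-sec} by itself gives the weak type estimate behind Rubio de
Francia's inequality \cite{rdf}. Given finitely many disjoint bounded intervals
$I$ and functions $f_I\in L^1\cap L^2$, take $\mu$ to be counting measure on
these intervals and $W=(\sum_I|f_I|^2)^{1/2}$. Then
$$\Big|\Big\langle\sum_IP_If_I,h\Big\rangle\Big|^2
\le\Big(\int W\,Sh\Big)^2\le\|W\|_1\int(Sh)^2W,$$
and the choice of $h$ made in Section \ref{positive} yields
$\|\sum_IP_If_I\|_{L^{1,\infty}}\lesssim\|W\|_1$.

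\end{document}
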